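\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\br}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\renewcommand{\labelenumi}{(\roman{enumi})}
\numberwithin{equation}{section}

\begin{document}

\title{Martingale Inequalities Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
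\maketitle

\begin{abstract}
We consider polynomial moment inequalities between a real martingale, its maximal function and its quadratic variation, and show that no algorithm decides whether such an inequality is valid. The valid inequalities cannot even be enumerated. Moreover, no algorithm approximates the optimal constants, and some valid inequality admits no semialgebraic Burkholder function. The proof encodes Hilbert's tenth problem in the problem of steering a martingale to an algebraic set.
\end{abstract}

\section{Introduction}

Many classical inequalities for a real martingale $M_0,\dots,M_T$ compare three quantities: the terminal value $M_T$, the maximal function and the quadratic variation,
\[
  M_T^*=\max_{0\le i\le T}|M_i|,\qquad [M]_T=M_0^2+\sum_{i=1}^T(M_i-M_{i-1})^2 .
\]
They state that
\begin{equation}\label{eq:main}
  \E\big[f(M_T,M_T^*,[M]_T)\big]\le0\quad\text{for all $T$ and all martingales $M$.}
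\end{equation}
For instance, $f(x,y,s)=y^2-4x^2$ gives Doob's inequality in $L^2$, and $f=x^4-81s^2$ gives Burkholder's square function inequality in $L^4$.

Burkholder's method proves \eqref{eq:main} by exhibiting a majorant $u$ of $f$ with a suitable concavity property. Beiglb\"ock and Nutz~\cite{BN} formulated it in general. They showed that the smallest such $u$ is the limit of the iterates $A^Tf$ of a concave envelope operator, so that \eqref{eq:main} is equivalent to a deterministic problem in three real variables. If $f$ is a polynomial, each iterate is semialgebraic and can be computed exactly. It is then natural to ask whether the method can be turned into a procedure which, given $f$, either proves \eqref{eq:main} or refutes it.

We show that there is no such procedure, whether based on this method or on any other: \emph{the set of polynomials $f\in\Z[x,y,s]$ satisfying \eqref{eq:main} is not recursively enumerable} (Theorem~\ref{th:main}). The result persists for inequalities of Burkholder--Davis--Gundy type,
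\begin{equation}\label{eq:bdg}
  \E\big[f(M_T,M_T^*,[M]_T)\big]\le C\,\E\big[g(M_T,M_T^*,[M]_T)\big],
\end{equation}
where $f$ and $g$ are sums of squares. No algorithm decides whether a finite constant $C$ exists, and no algorithm approximates the optimal constant, even when that constant is known to lie in $[0,1]$. It follows that some valid polynomial inequality has no semialgebraic Burkholder function, and that some valid inequality is unprovable in ZFC if ZFC is consistent (Corollary~\ref{co:incomplete}). These statements concern a single real martingale, with no constraint on its increments. The pointwise version of \eqref{eq:main} asks whether $f\le0$ on $\{|x|\le y,\ s\ge0\}$ and is decidable, as is \eqref{eq:main} for any fixed horizon $T$.

The proof has four ingredients. First, we reduce Hilbert's tenth problem to the question whether finitely many Laurent polynomials in \emph{one} real variable can be simultaneously close to integers. Second, the states from which $(M,[M])$ can be steered into a certain three-point set form a discrete sequence, and this sequence serves as a copy of the integers. Third, the running maximum is used to store the real variable and to submit it to one integrality test after another. The polynomial $g$ penalizes martingales that fail a test, while $f$ rewards those that pass. A martingale can cheat on the tests at an exponentially small cost, so that a polynomially small reward would be too large. The fourth ingredient is therefore a thin tube which the martingale must traverse to collect the reward.

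Burkholder's method has produced a large body of sharp inequalities; see \cite{Bu91,Bu02,Os,VV}. Its pathwise form is used in robust hedging \cite{ABPST,BS,BoN}. The search for $u$ can be difficult even in classical cases, as shown by the integro-differential equation of Schachermayer and Stebegg~\cite{SS}. General algorithms are known for some neighboring problems. These include Bellman functions on BMO \cite{ISVZ} and several classes of directionally convex hulls; see Matou\v{s}ek and Plech\'a\v{c}~\cite{MP} and the recent works \cite{BKMN,MMM}.

A second line of research concerns undecidable inequalities in other fields. Hatami and Norine~\cite{HN} treated graph homomorphism densities. Their plan, to find the integers in a discrete family of extremal configurations and to penalize deviations from it, is also ours. It has been adapted to polynomial inequalities in many power sums; see Debus and Schabert~\cite{DS} and the references therein. Diophantine equations were encoded in a single variable by Adamczewski and Konieczny~\cite{AK}, using generalized polynomials. We need a different encoding, because nested integer parts and products of them are not available in our setting. We are not aware of an earlier undecidability result for \eqref{eq:main}.

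Section~\ref{se:results} states the results and derives them from one reduction. Section~\ref{se:dio} contains the arithmetic, and Section~\ref{se:paths} develops the tools for steering problems. The polynomials are constructed in Section~\ref{se:construction}. Sections~\ref{se:solvable} and~\ref{se:unsolvable} prove the two directions of the reduction.

\section{Polynomial Martingale Inequalities}\label{se:results}

Let $\bZ=\{(x,y,s)\in\R^3:|x|\le y\}$ and
\[
  \phi(x,y,s,d)=(x+d,\ y\vee|x+d|,\ s+d^2).
\]
A \emph{martingale started at} $z=(x,y,s)\in\bZ$ is a martingale with $M_0=x$, together with the state process $Z_0=z$, $Z_i=\phi(Z_{i-1},\Delta M_i)$. In \eqref{eq:main} and \eqref{eq:bdg}, the initial states are $(x,|x|,x^2)$, $x\in\R$. All our martingales are simple; that is, they take finitely many values. By conditioning on $M_0$ and the martingale Tchakaloff theorem \cite[Theorem~5.1]{BN}, an inequality that holds for these holds for all martingales for which the integrands are integrable. We call $f$ \emph{valid} if \eqref{eq:main} holds. For $f,g\ge0$, we write $C(f,g)\in[0,\infty]$ for the optimal constant in \eqref{eq:bdg}.

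\begin{theorem}\label{th:main}
\begin{enumerate}
\item The set of valid $f\in\Z[x,y,s]$ is not recursively enumerable. In particular, validity is undecidable.
\item The set of pairs $(f,g)$ of sums of squares in $\Z[x,y,s]$ with $C(f,g)<\infty$ is not recursively enumerable.
\item No algorithm computes $C(f,g)$ up to an error of $1/4$ for all such pairs with $f\le g$.
\end{enumerate}
\end{theorem}

A \emph{system} $\cS$ is a finite set of equations in integer unknowns $b_i$, each of which is either affine with integer coefficients or of the form $b_ib_j=b_l$ with $i\ne j$. Any Diophantine equation can be written as a system by adding unknowns. By the theorem of Davis, Putnam, Robinson and Matiyasevich~\cite{Ma}, the unsolvable systems are not recursively enumerable. The rest of the paper proves the following reduction.

\begin{proposition}\label{pr:reduction}
From a system $\cS$, one can compute a sequence of pairs $(f,g)$ of sums of squares in $\Z[x,y,s]$ with the following properties.
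\begin{enumerate}
\item If $\cS$ is solvable, then for every pair in the sequence there is a martingale, started at some $(x,|x|,x^2)$, with $\E[g(Z_T)]=0<\E[f(Z_T)]$.
\item If $\cS$ is unsolvable, then $C(f,g)<\infty$ for some pair in the sequence.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The system $\cS$ is unsolvable if and only if $C(f,g)<\infty$ for some pair in its sequence. Equivalently, $f-kg$ is valid for some pair and some integer $k\ge1$. An enumeration as in (i) or (ii) would thus enumerate the unsolvable systems. Next, if $\cS$ is solvable, then $C(f,f+kg)=1$ for all pairs and all $k$. Otherwise $C(f,f+kg)\le1/3$ for some pair and some $k$. An algorithm as in (iii) would again enumerate the unsolvable systems.
\end{proof}

For $u:\bZ\to(-\infty,\infty]$, let $Au(z)$ be the supremum of $\E[u(\phi(z,D))]$ over all centered random variables $D$ with at most two values. This is the operator of \cite{BN}, since a finitely supported centered law on $\R$ is a mixture of such laws. A \emph{Burkholder function} for $f$ is a function $u$ with
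\[
  u\ge f,\qquad u\ge Au,\qquad u(x,|x|,x^2)\le0\quad\text{for all }x.
\]
By \cite[Lemma~3.1 and Theorem~3.3]{BN}, $f$ is valid if and only if it has a Burkholder function.

\begin{corollary}\label{co:incomplete}
\begin{enumerate}
\item Some valid $f\in\Z[x,y,s]$ has no semialgebraic Burkholder function.
\item No computable function of $f$ bounds the horizon of the shortest counterexample to an invalid inequality \eqref{eq:main}.
\item If ZFC is consistent, there is a valid $f\in\Z[x,y,s]$ whose validity is not provable in ZFC.
\end{enumerate}
\end{corollary}

\begin{proof}
The existence of a semialgebraic Burkholder function of given complexity, with arbitrary real coefficients, is a first-order statement about the real field. It is therefore decidable by Tarski's theorem~\cite{Ta}. If (i) failed, we could enumerate the valid polynomials. Validity for a fixed horizon $T$ means that $A^Tf(x,|x|,x^2)\le0$ for all $x$, which is also a first-order statement. This gives (ii). It also shows that ZFC refutes every invalid inequality. If ZFC is consistent, the provable inequalities therefore form a recursively enumerable subset of the valid ones, and this subset must be proper.
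\end{proof}

\begin{remark}
In mathematical finance, $A^Tf$ is the robust price of an option on a stock, its running maximum and its realized variance; see \cite[Remark~3.8]{BN}. Thus, it is undecidable whether a given constant bounds the price of a polynomial option for all maturities and initial stock prices.
\end{remark}

\begin{remark}
Our polynomials are inhomogeneous, and their degrees depend on $\cS$. We make no claim about a fixed degree, about scale-invariant inequalities, or about martingales with continuous paths.
\end{remark}

\section{Hilbert's Tenth Problem in One Variable}\label{se:dio}

Let $\|\cdot\|$ denote the distance to the nearest integer. We shall read the unknowns of $\cS$ as digits of a large real number $\xi$, in the base given by the integer nearest to $\xi$.

\begin{proposition}\label{pr:dio}
From a system $\cS$, one can compute a finite set $\cG\subset\Q[\xi,\xi^{-1}]$ with the following properties.
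\begin{enumerate}
\item If $\cS$ is solvable, then $\max_{G\in\cG}\|G(\xi)\|=O(\xi^{-3})$ along some sequence $\xi\to\infty$.
\item If $\cS$ is unsolvable, there is $\eps_0>0$ such that $\max_{G\in\cG}\|G(\xi)\|\ge\xi^{-3+\eps_0}$ for all large $\xi$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the unknowns by $I=\{k_0+2^r:1\le r\le r_0\}$, where $k_0>2^{r_0+1}$. Then $I\subset[k_0,2k_0)$. The sum of two elements of $I$ is less than $3k_0$ and determines the summands. With $P_n=\xi^n/n$ and $N=(9k_0)!$, let $\cG$ consist of
\begin{itemize}
\item[(a)] $\xi/N$, and $P_{3k}$ for $1\le k<3k_0$;
\item[(b)] $P_{3k-1}$ for $1\le k<2k_0$, $k\notin I$;
\item[(c)] $\sum_i\lambda_iP_{3i-1}-\lambda_0/\xi$ for each equation $\sum_i\lambda_ib_i=\lambda_0$;
\item[(d)] $P_{3k-2}$ and $P_{3k-1}-P_{3l-1}$, where $k=i+j$, for each equation $b_ib_j=b_l$.
\end{itemize}
Let $a\to\infty$ through multiples of $N$, let $1\le k<3k_0$, and suppose that
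\begin{equation}\label{eq:digits}
  \xi=a\Big(1+\sum_{i=1}^kb_ia^{-3i}+O(a^{-3k-3+o(1)})\Big),\qquad|b_i|\le a^{o(1)}.
\end{equation}
Suppose also that each $b_i$ with $i<k$ lies in $\frac12\Z$, is an integer if $i<2k_0$, and vanishes if $i<k_0$. Set $c_k=\sum_{i+j=k}b_ib_j$. For $r\in\{0,1,2\}$, the binomial theorem yields
\begin{equation}\label{eq:expansion}
  P_{3k-r}(\xi)\equiv\Big(b_k+\frac{3k-r-1}2\,c_k\Big)a^{-r}+O(a^{-3+o(1)})\pmod1 .
\end{equation}
Indeed, products of three or more digits contribute only to the error, and the terms with a positive power of $a$ are integers.

(i) Extend a solution by $b_k=0$ for $k<2k_0$, $k\notin I$, and by $b_k=-\frac{3k-3}2c_k$ for $2k_0\le k<3k_0$. Let $\xi=a(1+\sum_kb_ka^{-3k})$. For $k<2k_0$, the coefficient of $a^{-r}$ in \eqref{eq:expansion} is $b_k$. For $k\ge2k_0$, it is $c_k$, $c_k/2$ or $0$, according as $r=0,1,2$. In (d) we have $c_k/2=b_ib_j=b_l$. Since $1/\xi=1/a+O(a^{-3})$, each element of $\cG$ is within $O(a^{-3})$ of an integer.

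(ii) If there is no such $\eps_0$, then $\max_G\|G(\xi)\|\le\xi^{-3+o(1)}$ along a sequence $\xi\to\infty$. The function $\xi/N$ provides $a\in N\Z$ such that \eqref{eq:digits} holds with $k=0$. Suppose that suitable digits $b_1,\dots,b_{k-1}$ have been found. Then \eqref{eq:digits} holds without error term for some real $b_k$. By \eqref{eq:expansion} for $P_{3k}$, we can change $b_k$ by $O(a^{-3+o(1)})$ so that $b_k+\frac{3k-1}2c_k\in\Z$. As $c_k$ is an integer, $b_k\in\frac12\Z$. If $k<2k_0$, then $c_k=0$ and $b_k\in\Z$. If in addition $k\notin I$, then (b) gives $b_k=0$ for large $a$. This continues the induction up to $k=3k_0-1$.

Now let $a$ be large. By (c) and \eqref{eq:expansion}, the integers $(b_i)_{i\in I}$ satisfy the affine equations. By (d), we have $b_k+\frac{3k-3}2c_k=0$ and $b_k+\frac{3k-2}2c_k=b_l$. Hence $b_l=c_k/2=b_ib_j$, and $\cS$ is solvable.
\end{proof}

\section{Targets and Deterministic Paths}\label{se:paths}

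We call $x,y,s$ the \emph{position}, \emph{level} and \emph{height} of a state, and we call the state \emph{diagonal} if $x=y$. We write $z\to z'$ if $z'=\phi(z,d)$ for some $d$. A \emph{path} is a finite sequence of such steps. For each step, the bracket
\[
  \br{z,z'}=s'-s-(x'-x)^2
\]
vanishes. We also use the \emph{planar} setting, in which the level is omitted. There, $z\to z'$ is equivalent to $\br{z,z'}=0$. Distances refer to the maximum norm.

Fix $B\ge1$ and a nonempty closed \emph{target} $K$ on which $|x|\le B$. In either setting, we define a cost and a \emph{deficit} by
\[
  c(z)=\big(1\wedge\dist(z,K)\big)+(|x|-B)^+,\qquad W(z)=\inf\|c(Z_T)\|_2,
\]
where the infimum is over all martingales started at $z$. The function $W$ is Lipschitz, because $c$ is Lipschitz and $\phi(\cdot,d)$ does not increase distances. Moreover,
\begin{equation}\label{eq:W}
  (|x|-B)^+\le W(z),\qquad W(Z_i)^2\le\E[c(Z_T)^2\,|\,Z_0,\dots,Z_i].
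\end{equation}
For $0<\lambda<1$, a path is \emph{$\lambda$-good} if $W\le\lambda$ at all its points and it ends within $\lambda$ of $K$. By Doob's weak inequality,
\begin{equation}\label{eq:good}
  \mathbb P\{(Z_0,\dots,Z_T)\text{ is not $\lambda$-good}\}\le\lambda^{-2}\,\E[c(Z_T)^2].
\end{equation}

\begin{remark}\label{rk:transfer}
Consider a martingale started at $(x,y,s)$ and a stopping time $\theta\le T$. Suppose that, with probability at least $1-\eps^2$, the planar projection of $Z_\theta$ is within $\eps$ of a set $F$. By Jensen's inequality for $(|x|-B)^+$, the planar deficit of $(x,s)$ for the target $F$ is at most $2\eps+\|c(Z_T)\|_2$.
\end{remark}

\subsection{Selecting a Path}

The following lemma replaces martingales by single paths. Constants in this section depend only on $B$.

\begin{lemma}\label{le:path}
There is $c_0>0$ with the following property. Let $\eta,\lambda\in(0,1)$, $|\beta|\le4B$ and $\iota\in\{-1,1\}$. If $W(z)\le c_0\eta\lambda$, there is a $\lambda$-good path from $z$ such that, with $D_i=x_i-x$ and $S_i=s_i-s$,
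\[
  L_i:=\eta+\beta D_i+\iota(D_i^2-S_i)>0\quad\text{for all }i.
\]
\end{lemma}

\begin{proof}
Take a martingale with $\|c(Z_T)\|_2\le\eps:=2c_0\eta\lambda$, and let $\Omega$ be the event in \eqref{eq:good}. The process $L$ is a martingale. If the claim fails, $L$ visits $(-\infty,0]$ on every trajectory outside $\Omega$. Stopping at the first visit gives $\eta\le\E[|L_T|;\Omega]$.

Write $D=D'+D''$, where $D'$ is the centered martingale generated by the truncation of $M_T$ to $[-B,B]$. Then $|D'|\le2B$, so that $\|[D']_T\|_2\le C$ by the square function inequality in $L^4$. Moreover, $\E[[D'']_T]=\E[(D''_T)^2]\le\eps^2$. Since
\[
  |L_T|\le C\big(1+[D']_T+(D_T'')^2+[D'']_T\big),
\]
we obtain $\eta\le C(\mathbb P(\Omega)^{1/2}+\eps^2)\le Cc_0\eta$. This is false for small $c_0$.
\end{proof}

We mostly use three special cases, all with $\eta=\delta^2$; we call $\delta$ the \emph{margin}. A \emph{right path} satisfies $(\delta+D_i)^2>S_i$. Here $\delta+D_i$ stays positive, for at a first sign change we would have $(\delta+D_i)^2\le(D_i-D_{i-1})^2\le S_i$. Hence
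\begin{equation}\label{eq:right}
  x_i>x-\delta\quad\text{and}\quad\br{z,z_i}\le C\delta\quad\text{for all }i.
\end{equation}
A \emph{left path} is defined symmetrically and satisfies $x_i<x+\delta$ and $\br{z,z_i}\le C\delta$. A \emph{steep path} satisfies $D_i^2<S_i+\delta^2$, so that it cannot travel far without gaining height.

\subsection{Finite Targets}

We now work in the plane. A \emph{node} of two points $P,P'$ is a point $N$ whose position lies strictly between theirs and which satisfies $N\to P$ and $N\to P'$. A martingale can then move from $N$ to $\{P,P'\}$ in one step. The node exists if and only if $|s_P-s_{P'}|<(x_P-x_{P'})^2$, and it is unique. The next result states that a finite target which contains its nodes is costly to reach from anywhere else.

\begin{proposition}\label{pr:rigid}
Let $F\subset[-B,B]^2$, $s_0\in[-B,B]$ and $0<\gamma\le1/2$. Suppose that
\begin{itemize}
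\item[(a)] $\#F\le1/\gamma$;
\item[(b)] for $P,P'\in F$, each of $|x_P-x_{P'}|$ and $|\br{P,P'}|$ is either zero or at least $\gamma$;
\item[(c)] every node of two points of $F$ with height at least $s_0-\gamma$ belongs to $F$.
\end{itemize}
Let $W$ be the deficit for $F$, and let $0<\delta\le1/2$. If $s\ge s_0$ and $W(z)\le\delta^{\gamma^{-C}}$, then $\dist(z,F)\le\delta$.
\end{proposition}

\begin{proof}
Replacing $\gamma$ by a fixed power, we may assume that it is small. Let $\eta=\gamma^{28}$. Denote by $\mathsf S(\sigma,\lambda,\delta)$ the statement that every $z$ with $s\ge\sigma$ and $W(z)\le\lambda$ is within $\delta$ of $F$. We claim that for $\sigma\ge s_0$ and $\lambda\le\delta\le\eta$,
\begin{equation}\label{eq:sweep}
  \mathsf S(\sigma,\lambda,\delta)\quad\text{implies}\quad\mathsf S(\sigma-\eta,\lambda\delta^5,\delta/\gamma^2).
\end{equation}
This suffices. Indeed, let $k=\lceil(B+1-s_0)/\eta\rceil$ and $\delta_0=\delta\eta\gamma^{2k}$. The statement $\mathsf S(B+1,\delta_0,\delta_0)$ holds vacuously, and $k$ applications of \eqref{eq:sweep} give $\mathsf S(s_0,\delta_0^{5k+1},\delta)$. Finally, $\delta_0^{5k+1}\ge\delta^{\gamma^{-C}}$.

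To prove \eqref{eq:sweep}, let $s\ge\sigma-\eta$, $W(z)\le\lambda\delta^5$ and $\dist(z,F)>\delta$. All paths below are stopped when they first come within $\delta$ of $F$. Before that, a $\lambda$-good path has heights in $[\sigma-\eta,\sigma)$.

\emph{Step 1: Possible endpoints.} Consider a $\lambda\delta^2$-good path from $z$, and a point $z'$ on it other than the last. From $z'$ there is a $\lambda$-good steep path with margin $\sqrt\delta$. Its last step starts within $2\sqrt\eta$ of $z'$. Hence $|\br{(x',\sigma),P}|\le C\sqrt\eta$ for some $P\in F$. This confines $x'$ to at most $2/\gamma$ intervals of length $C\eta^{1/4}$. The steps of the original path, except for the last one, have size at most $\sqrt\eta$. It follows that $|x'-x|\le C\gamma^6$. Consequently, the path ends within $\delta$ of
\[
  F_z=\{P\in F:|\br{z,P}|\le\gamma^5\}.
\]
In particular, right and left paths with margin $\delta$ yield $P_\pm\in F_z$, with positions $x_\pm$, such that
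\begin{equation}\label{eq:pm}
  \pm(x_\pm-x)\ge-2\delta,\qquad\br{z,P_\pm}\le C\delta.
\end{equation}

\emph{Step 2: Some $N\in F$ is within $\gamma^3$ of $z$.} If $|x_+-x|\le\gamma^3$, take $N=P_+$, and likewise for $P_-$. Otherwise $x_-+\gamma^3<x<x_+-\gamma^3$. The function $\br{\cdot,P_+}-\br{\cdot,P_-}$ depends only on the position and is affine with slope at least $2\gamma$. It therefore vanishes within $\gamma^4$ of $x$. Thus $P_-$ and $P_+$ have a node $N$ within $C\gamma^4$ of $z$, and $N\in F$ by (c).

\emph{Step 3: Improving the distance.} For $P\in F_z$ we have $|\br{N,P}|\le C\gamma^3$, so that $N\to P$ by (b). Translate $N$ to the origin. Then the function $s-x^2$ vanishes on $F_z$. By Lemma~\ref{le:path}, there is a $\lambda\delta^2$-good path from $z$ along which this function never drops by $\delta^2$ below its initial value, and another along which it never exceeds that value by $\delta^2$. Step~1 then gives $|s-x^2|\le C\delta$ at $z$.

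By symmetry, let $x\ge0$. As $\br{z,P_+}=2x(x_+-x)+x^2-s$, it follows from \eqref{eq:pm} that $x(x_+-x)\le C\delta$. Either $x_+=0$, and then $x\le2\delta$ by \eqref{eq:pm}, or $x_+\ge\gamma$, and then $x\le C\delta/\gamma$. In both cases, $z$ is within $\delta/\gamma^2$ of $N$.
\end{proof}

\subsection{A Target with Three Points}

Define $\alpha_0=1/2$ and
\[
  \alpha_{k+1}=\alpha_k\,\frac{1-\alpha_k}{1+\alpha_k},\qquad V_k=\big((-1)^k\alpha_k,\ 2\alpha_k-\alpha_k^2\big).
\]
Then $1/\alpha_{k+1}=1/\alpha_k+2/(1-\alpha_k)$, and hence
\begin{equation}\label{eq:gaps}
  1/\alpha_{k'}-1/\alpha_k=2(k'-k)\big(1+O(\alpha_{k\wedge k'})\big).
\end{equation}
The heights of $V_k$ and $V_{k+1}$ differ by $(\alpha_k+\alpha_{k+1})^2$, so that $V_{k+1}\to V_k$. We also have $V_k\to((-1)^k,1)$. Thus $V_{k+1}$ is the node of $V_k$ and $((-1)^{k+1},1)$. Set
\[
  \cV_0=\{(-1,1),(1,1),V_0\},\qquad\cV=\cV_0\cup\{V_1,V_2,\dots\}.
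\]
From each point of $\cV$, some martingale ends in $\cV_0$. The converse holds in a quantitative form.

\begin{lemma}\label{le:three}
Let $W$ be the deficit for $\cV_0$. If $\delta$ is small and $W(z)\le\exp(-\delta^{-C})$, then $\dist(z,\cV)\le\delta$.
\end{lemma}

\begin{proof}
Let $k$ be minimal with $\alpha_k\le\delta^3$, and let $F=\cV_0\cup\{V_1,\dots,V_k\}$. For $i+2\le j\le k$ we have
\[
  \br{V_j,V_i}\ge(\alpha_{i+1}+\alpha_{i+2})^2\ge\alpha_k^2 .
\]
Hence no two of the $V_i$ have a node, and the only nodes missing from $F$ are $V_{k+1}$ and $(0,0)$. Distinct positions in $F$ differ by at least $\alpha_k^2$, and $\br{V_i,((-1)^{i+1},1)}=-4\alpha_i$. So Proposition~\ref{pr:rigid} applies with $\gamma=\alpha_k^4$ and $s_0$ the height of $V_k$. As the deficit for $F$ is at most $W$, this settles the case $s\ge s_0$.

Let $s<s_0\le2\delta^3$. The function $x^2-s$ is nonpositive on $\cV_0$, so that Lemma~\ref{le:path} gives $x^2-s\le C\delta^3$ at $z$. Thus $z$ is within $C\delta^{3/2}$ of the origin, and within $\delta$ of $V_k$.
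\end{proof}

\section{Construction of the Inequality}\label{se:construction}

Fix a system $\cS$. List the set $\cG$ of Proposition~\ref{pr:dio} with odd indices, as $G_3,G_5,\dots,G_m$, and put $G_1=0$. The pair $(f,g)$ will depend on positive integers $p,\Lambda,\Lambda',n,l,r$ and on a rational $\kappa\in(0,1/4)$. The sequence in Proposition~\ref{pr:reduction} runs through all values of these parameters.

Let $d=p\max\{1,\deg G_3,\dots,\deg G_m\}$ and
\[
  q=2d+3p,\qquad h=q+3p-1,\qquad L=2h+1,\qquad\nu=2h/L\in(0,1).
\]
For odd $j$, the polynomial $H_j(\tau)=\tau^q-4\tau^{2q}G_j(\tau^{-p})$ satisfies, as $\tau\downarrow0$,
\begin{equation}\label{eq:H}
  1/H_j(\tau)=\tau^{-q}+4G_j(\tau^{-p})+O(\tau^{3p}),\qquad H_j'(\tau)\sim q\tau^{q-1}.
\end{equation}

\subsection{The Skeleton}

Let $y_j=23+18j$, $s_j=437+404j$ and $E_j=(y_j,y_j,s_j)$ for $1\le j\le m+1$. For $j\le m$, let
\begin{align*}
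  N_j&=E_j+(-2,0,4),&Q_j&=E_j+(-5,0,13),\\
  R_j&=E_j+(3,3,9),&O_j&=E_j+(2,3,10).
\end{align*}
The nontrivial steps between these points are
\begin{equation}\label{eq:arrows}
  E_j\to N_j,\qquad E_j\to R_j,\qquad N_j\to Q_j,\qquad N_j\to E_{j+1},\qquad R_j\to O_j .
\end{equation}
Moreover, $(21,21,21^2)\to E_1$. The intended martingale starts just below $21$. It steps either to the left, into the tube, or to the right, close to $E_1$. In the second case it follows a small perturbation of \eqref{eq:arrows}, and the integrality tests take place near the points $O_j$ with $j$ odd.

Put $a_1=1$, $a_j=2$ for $j\ge2$, and $b_j=a_j+1+(2+a_j)/22$. We use the coordinates
\[
  E_j(t,e)=E_j+(t,\,t,\,40t+a_jt^2+e),\qquad Q_j(t,\sigma)=Q_j+(0,\,t,\,46t+b_jt^2+\sigma).
\]
For the initial state $z_0=(21+t_0,21+t_0,(21+t_0)^2)$, we have
\begin{equation}\label{eq:start}
  \br{z_0,E_1(t,e)}=e-2t_0(1+t_0-t).
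\end{equation}
A start with $t_0<0$ thus requires $e<0$. The following identity will show that this forces $t$ to be passed from stage to stage, up to its sign and a small error.

\begin{lemma}\label{le:stage}
Let $z=E_j(t,e)$, $\hat z=Q_j(t,\sigma)$ and $z'=E_{j+1}(t',e')$, and let $\tilde z$ be any state with position $y_j-2+t+u$. Put
\[
  I_1=\br{z,\tilde z}+\br{\tilde z,\hat z},\qquad I_2=\br{z,\tilde z}+\br{\tilde z,z'}.
\]
If $|t|,|t'|,|u|$ are smaller than an absolute constant, there is $\mu\in[22,24]$ such that
\[
  \mu e=e'+(t+t')^2+(\mu-1)\sigma-(\mu-1)I_1-I_2+O(|t|^3+t^2|t'|).
\]
\end{lemma}

\begin{proof}
Expanding the squares gives
\begin{align*}
  I_1&=\sigma-e+\tfrac1{22}(2+a_j)t^2-2u(1+u+t),\\
  I_2&=e'-e+(t+t')^2-(2+a_j)t^2+2u(22-u+t'-t).
\end{align*}
Substitute $u=(2+a_j)t^2/44+u'$. Up to errors of the stated size, we obtain $I_1=\sigma-e-\beta_1u'$ and $I_2=e'-e+(t+t')^2+\beta_2u'$, where $\beta_1$ is close to $2$ and $\beta_2$ is close to $44$. Take $\mu=1+\beta_2/\beta_1$.
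\end{proof}

\subsection{The Target and the Polynomials}

Consider the compact plane curves
\begin{align*}
  \Gamma&=\{(t,\sigma):\sigma^L+t^{2L+2h}=\Lambda(\sigma^{4L}+t^{4L})\},\\
  \Gamma'&=\{(v,\tau):v+\tau^L+\Lambda'(v^{4L}+\tau^{4L})=0\}.
\end{align*}
They shrink to the origin as $\Lambda,\Lambda'\to\infty$. On $\Gamma$ we have $\sigma\ge-|t|^{2+\nu}$. Near the origin, $\Gamma$ and $\Gamma'$ are the graphs of continuous functions
\[
  \sigma(t)=-|t|^{2+\nu}(1+o(1)),\qquad v(\tau)=-\tau^L+O(\tau^{4L}).
\]
The function $v(\tau)$ has an inverse which is H\"older continuous with exponent $1/L$. For small $|v|$, the remaining points of $\Gamma'$ have $\tau^L$ close to $-(\Lambda')^{-1/3}$; we call them the \emph{far branch}.

For odd $j$, we place a copy of the three-point target near $O_j$ and let it move with the level. With $\omega=1+\kappa\tau$ and $\chi_j=2\kappa(\omega H_j-\kappa H_j+\kappa H_j^2)$, define the planar map
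\[
  \Phi_{j,\tau}(\bar x,\bar s)=\big(y_j+3-\omega+\kappa\bar x,\ \ s_j+9+\omega^2+\tau^L+\chi_j(\tau)+\kappa^2\bar s\big).
\]
It maps steps to steps. Since $\bar s=2|\bar x|-\bar x^2$ on $\cV$, we have for small $\tau>0$ that
\begin{equation}\label{eq:read}
  \br{R_j,\Phi_{j,\tau}(\bar x,\bar s)}=\tau^L+2\kappa\big[\psi(\bar x)-\psi(-H_j(\tau))\big],\qquad(\bar x,\bar s)\in\cV,
\end{equation}
where $\psi(x)=\omega x+\kappa(|x|-x^2)$ has slope between $1/2$ and $2$ on $[-1,1]$.

Let $K_1$ be the union of the following sets.
\begin{itemize}
\item[(a)] The curves $\{Q_j(t,\sigma):(t,\sigma)\in\Gamma\}$ for $j\le m$, and $\{E_{m+1}(t,\sigma):(t,\sigma)\in\Gamma\}$.
\item[(b)] For even $j\le m$, the curve $\{R_j+(t,t,\sigma):(t,\sigma)\in\Gamma\}$.
\item[(c)] For odd $j$, the point $R_j$ and, for each $(v,\tau)\in\Gamma'$, the three points $\Phi_{j,\tau}(\cV_0)$ at the level $y_j+3+v$.
\item[(d)] The wall of the tube, $\{(x-20)^2+t^{2n+1}(1+\Lambda t)=0\}$, where $t=y-21$.
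\end{itemize}
On each curve, the parameters are polynomial functions of $(x,y,s)$. Each piece is therefore the zero set of an explicit sum of squares. Let $p_1\in\Q[x,y,s]$ be the product of these sums. Again with $t=y-21$, let
\[
  p_2=(x-20)^2+\big((s-448)^2+t(1+\Lambda t)\big)^2 .
\]
Its zero set $K_2$ is an ellipse in the middle of the tube. Finally, set
\begin{equation}\label{eq:fg}
  f=(y-21)^{2l}p_1,\qquad g=(1+x^2+y^2+s^2)^r\,p_1p_2 .
\end{equation}
After clearing denominators, these are sums of squares in $\Z[x,y,s]$.

\section{Solvable Systems}\label{se:solvable}

\begin{proof}[Proof of Proposition~\ref{pr:reduction}(i)]
Fix any values of the parameters. Call a state \emph{feasible} if some martingale started there ends in $K_1$ with probability one. A state is feasible if it admits steps to feasible states in both directions. We let $\xi\to\infty$ along the sequence of Proposition~\ref{pr:dio}(i).

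\emph{Step 1: The tests.} Choose an odd $k$ with $1/\alpha_k=\xi^{q/p}+O(1)$, and let $\tau=\alpha_k^{1/q}$. Then $\tau^{-p}=\xi(1+O(\tau^q))$, so that $\|G_j(\tau^{-p})\|=O(\tau^{3p})$ for all odd $j$. By \eqref{eq:gaps} and \eqref{eq:H}, there are odd $k_j$ with $1/\alpha_{k_j}=1/H_j(\tau)+O(\tau^{3p})$. Equivalently,
\[
  \alpha_{k_j}=H_j(\tau)+O(\tau^{q+h+1}).
\]
For $\tau'$ close to $\tau$ and $v=v(\tau')<0$, consider the state $\zeta_j=R_j+(v,v,-v^2)$. It steps to the right to $R_j$. Its bracket with $\Phi_{j,\tau'}(V_{k_j})$ agrees with \eqref{eq:read} up to $O(\tau^L)$. As $L\ge q+h+1$, the intermediate value theorem gives $\tau'=\tau(1+O(\tau^{h+1}))$ for which this bracket vanishes. Then $\zeta_j$ steps to the left to $\Phi_{j,\tau'}(V_{k_j})$ at the level $y_j+3+v$, which is a feasible state. Hence $\zeta_j$ is feasible, and $v=-\tau^L(1+O(\tau^{h+1}))$.

\emph{Step 2: The stages.} Let $t=\frac3{17}\tau^L$. By backward induction, we construct feasible states $z_j=E_j(t_j,e_j)$ with
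\[
  t_j=(-1)^{j-1}t\,(1+O(\tau^{h+1})),\qquad e_j<0,\qquad e_j=O(t^{2+\nu}).
\]
We begin with $z_{m+1}=E_{m+1}(-t,\sigma(-t))\in K_1$. Suppose that $z_{j+1}$ is given. For $|t_j|\le2t$, let $\tilde z$ be the node of $Q_j(t_j,\sigma(t_j))$ and $z_{j+1}$, placed at the level $y_j+t_j$. It is close to $N_j$ and feasible. Define $e_j$ by $E_j(t_j,e_j)\to\tilde z$. Then $e_j$ is continuous in $t_j$, and Lemma~\ref{le:stage}, with $I_1=I_2=0$, gives $e_j=O(t^2)$. Therefore, if $v=O(t)$ and $\sigma=O(t^2)$,
\[
  \br{z_j,R_j+(v,v,\sigma)}=-34t_j-6v+O(t^2).
\]
For odd $j$, we can thus choose $t_j=t(1+O(\tau^{h+1}))$ so that $z_j\to\zeta_j$. For even $j$, we take $t_j=-t$ and choose $v$ so that $z_j\to R_j+(v,v,\sigma(v))\in K_1$. In both cases $z_j$ is feasible. As $(t_j+t_{j+1})^2=O(t^2\tau^{2h+2})=o(t^{2+\nu})$, Lemma~\ref{le:stage} now gives
\[
  \mu e_j=e_{j+1}-(\mu-1+o(1))\,t^{2+\nu},
\]
which completes the induction.

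\emph{Step 3: The tube.} Since $e_1<0$, \eqref{eq:start} provides a small $t_0<0$ with $z_0\to z_1$. Let the martingale step from $z_0$ either to $z_1$, from where it proceeds to $K_1$, or to the position $20$, where its height is close to $442$. At the level $21+t_0$, the wall consists of two lines $x=20\pm w$ with $0<w<1$, and $K_2$ has a point with $x=20$ and height close to $448$.

Choose $w'\in(0,w)$ such that the difference of these heights is an integer multiple of $2(w')^2$. From the position $20$, step by $\pm w'$. Then step either back to $20$ or to the nearer wall, and stop in the latter case. By repeating this, we obtain a martingale which ends in $K_1\cup K_2$, and with positive probability in $K_2\setminus K_1$, at the level $21+t_0\ne21$. Thus $\E[g(Z_T)]=0<\E[f(Z_T)]$.
\end{proof}

\section{Unsolvable Systems}\label{se:unsolvable}

Let $\cS$ be unsolvable, and fix $p>1/\eps_0$, with $\eps_0$ as in Proposition~\ref{pr:dio}. Let $B=s_{m+1}+1$. From now on, $c$ and $W$ refer to the target
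\[
  K=K_1\cup\big\{|y-21|\le1/\Lambda,\ |x-20|\le((21-y)^+)^n\big\},
\]
in which the tube has been filled in. Note that $K_2\subset K$.

\subsection{Localization}

We first show that good paths follow the skeleton. If $\Lambda,\Lambda'$ are large and $\kappa$ is small, then $K$ lies, uniformly in $n$, in an arbitrarily small neighborhood of
\[
  K_0=\{Q_j,R_j,O_j:j\le m\}\cup\{E_{m+1}\}\cup\{x=20,\ y=21\}.
\]
Let $W_0$ be the deficit for $K_0$.

\begin{lemma}\label{le:zeros}
A zero of $W_0$ with level different from $21$ is either one of the points in \eqref{eq:arrows}, or a non-diagonal state with level $y_j$ and height at most $s_j-1$, for some $j\le m$.
\end{lemma}

\begin{proof}
A left path shows that $x\ge19$ wherever $W_0$ is small. Along a good path, the level therefore changes only by steps onto the diagonal, and along a left path it changes by less than the margin. Consequently, a state with small $W_0$ has its level close to one of the levels of $K_0$. If the level exceeds $22$, the state also lies in a fixed bounded set. By continuity, it is then close to a zero of $W_0$.

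Let $W_0(z)=0$. Letting the margin of a left path tend to zero, we find $P\in K_0$ at the level of $z$ with $x_P\le x$ and $0\le s_P-s\le(x-x_P)^2$. So the only possible zero at the level $y_{m+1}$ is $E_{m+1}$. In planar coordinates centered at $E_j$, the zeros at the levels $y_j+3$ and $y_j$ lie in the boxes
\[
  [2,3]\times[9,10]\qquad\text{and}\qquad[-5,0]\times[-12,13],
\]
respectively. We argue by downward induction on the level. The diagonal zeros at higher levels are then among $R_j=(3,9)$ and the points
\[
  E_{j+k}=(18k,404k),\qquad R_{j+k}=(18k+3,404k+9),\qquad k\ge1 .
\]
For $k\ge2$, the bracket from either box to these points is at most $404k+21-(18k-3)^2<0$. The brackets from the first box to $E_{j+1}$ and $R_{j+1}$ are at least $42$. The bracket from the second box to $R_{j+1}$ is at most $-16$.

Take martingales from $z$ whose cost tends to zero, and stop them when the level has increased by more than $1$. By \eqref{eq:good} and the above, the distance of the stopped state from $\{R_j,O_j\}$ in the first case, and from $\{Q_j,R_j,E_{j+1}\}$ in the second, tends to zero in probability. By Remark~\ref{rk:transfer}, the planar deficit of $z$ for the respective set vanishes.

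The points $R_j$ and $O_j$ have no node, so Proposition~\ref{pr:rigid} settles the first case. In the second, let
\[
  F=\{Q_j,N_j,E_j,R_j,E_{j+1}\}=\{(-5,13),(-2,4),(0,0),(3,9),(18,404)\}.
\]
Four pairs in $F$ have a node. The node of $Q_j,E_{j+1}$ is $N_j$, and the node of $N_j,R_j$ is $E_j$. The nodes of $Q_j,E_j$ and of $Q_j,R_j$ have heights $-36/25$ and $-81/16$. By Proposition~\ref{pr:rigid} with $s_0=-1$ and $\gamma=1/5$, either $z\in\{Q_j,N_j,E_j\}$ or $s<-1$.

Finally, let $z$ be diagonal. A right path from $z$ cannot end near $Q_j$, so it passes near $R_j$ or $E_{j+1}$. Then \eqref{eq:right} gives $s\ge0$.
\end{proof}

For a small $\rho>0$, the \emph{cluster} of a point in \eqref{eq:arrows} is the ball of radius $\rho$ around it. If $K$ lies within $\lambda_0$ of $K_0$, then $W_0\le W+\lambda_0$. In this situation, call a state \emph{admissible} if $W\le\lambda_0$. By Lemma~\ref{le:zeros} and compactness, the following hold if $\rho$ is small and $\lambda_0$ is small depending on $\rho$.
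\begin{itemize}
\item[(L1)] Admissible states have $x\ge19$, and their level is within $\rho$ of a level of $K_0$.
\item[(L2)] A step between admissible states which starts in a cluster either stays in it or leads to another cluster along an arrow in \eqref{eq:arrows}.
\item[(L3)] Consider a step between admissible states from $\{y\le21+\rho\}$ to $\{y>21+\rho\}$. If it starts at a height $s\ge440$, then $s<442$ and the step ends in the cluster of $E_1$.
\end{itemize}
For (L3), note that the step ends on the diagonal, hence near some $E_j$ or $R_j$. If $x\le21$ and $s\ge440$, then $\br{z,R_1}\le-119$. For $j\ge2$, the brackets with $E_j$ and $R_j$ are at most $404j+6-(18j+2)^2<0$. Finally, $\br{z,E_1}\le441-s$.

\subsection{A Lower Bound for the Deficit}

\begin{proposition}\label{pr:deficit}
The parameters $\Lambda',\kappa,\Lambda$ and $n\ge2$ can be chosen so that \textup{(L1)--(L3)} hold and the initial states $z_0=(21+t_0,21+t_0,(21+t_0)^2)$ satisfy
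\[
  W(z_0)\ge\exp(-|t_0|^{-n})\quad\text{for }-2/\Lambda\le t_0<0.
\]
\end{proposition}

\begin{proof}
We choose $\rho,\lambda_0,\Lambda',\kappa,n,\Lambda$ in this order. No constant below depends on $n$ or $\Lambda$, and the constants in Step~1 depend only on $m$.

Suppose that $W(z_0)<\eps:=\exp(-|t_0|^{-n})$. All paths will have the margin $\delta=t_0^2$. From a state with $W\le\eps'$, Lemma~\ref{le:path} provides $\eps'\delta^{-3}$-good paths. We use it in succession a number of times that is bounded in terms of $m$. For large $\Lambda$, all the resulting paths are therefore $\sqrt\eps$-good. In particular, they consist of admissible states and end within $\delta$ of $K$.

\emph{Step 1: The stages.} Let $z_j=E_j(t_j,e_j)$ be a diagonal point of such a path in the cluster of $E_j$, where $j\le m$. By (L2), a left path from $z_j$ enters the cluster of $N_j$, say at $\tilde z$. A left path from $\tilde z$ ends within $\delta$ of a point $Q_j(t,\sigma)$ with $(t,\sigma)\in\Gamma$ and $|t-t_j|\le3\delta$. A right path from $\tilde z$ enters the cluster of $E_{j+1}$ at a diagonal point $z_{j+1}=E_{j+1}(t_{j+1},e_{j+1})$. By \eqref{eq:right}, Lemma~\ref{le:stage} applies with $I_1,I_2\le C\delta$ and $\sigma\ge-|t_j|^{2+\nu}-C\delta$. Absorbing the error term, we find $\mu_j\in[22,24]$ such that
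\begin{equation}\label{eq:onestage}
  \mu_je_j\ge e_{j+1}+\tfrac12(t_j+t_{j+1})^2-C|t_j|^{2+\nu}-C\delta .
\end{equation}
We continue in this way to $z_{m+1}$, where a left path gives $e_{m+1}\ge-|t_{m+1}|^{2+\nu}-C\delta$.

Let $\Sigma_j=\sum_{k=j}^m(t_k+t_{k+1})^2$. For $k\ge j$ we have $|t_k|^{2+\nu}\le C|t_j|^{2+\nu}+C\rho^\nu\Sigma_j$. If $\rho$ is small, iterating \eqref{eq:onestage} therefore gives
\begin{equation}\label{eq:chain}
  e_j\ge C^{-1}\Sigma_j-C|t_j|^{2+\nu}-C\delta\ge-t_j^2-C\delta .
\end{equation}

A right path from $z_0$ cannot end near the tube. By (L3), it enters the cluster of $E_1$ at a diagonal point $z_1$. From now on, $z_1,\dots,z_{m+1}$ is a chain constructed from this point. By \eqref{eq:start} and \eqref{eq:right}, $e_1\le t_0+C\delta$. Together with \eqref{eq:chain}, this yields $|t_0|+\Sigma_1\le C|t_1|^{2+\nu}$. Using \eqref{eq:onestage} once more, we conclude that $t_1\ne0$ and
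\begin{equation}\label{eq:labels}
  \delta=O(t_1^4),\qquad t_j=(-1)^{j-1}t_1\big(1+O(|t_1|^{\nu/2})\big),\qquad e_j=O(|t_1|^{2+\nu}).
\end{equation}
Moreover, $|t_1|\le\operatorname{diam}\Gamma+3\delta$. So we can make $t_1$ as small as we like by increasing $\Lambda$.

\emph{Step 2: From $E_j$ to $R_j$.} Fix an odd $j$ and follow a right path from $z_j$, in coordinates centered at $E_j$. Let $t^*\ge t_j$ be its largest position before it leaves the cluster. This position is attained at a diagonal point, to which \eqref{eq:chain} applies. By \eqref{eq:chain} and \eqref{eq:right}, the height $s^*$ of that point satisfies
\[
  40t^*-C\delta\le s^*\le40t_j+(t^*-t_j)^2+O(t_1^2).
\]
Hence $t^*=t_j+O(t_1^2)$. The path thus leaves the cluster from a position $t_j+O(t_1^2)$ and a height $40t_j+O(t_1^2)$. It lands at a diagonal point $\zeta=R_j+(v,v,\sigma)$.

Now use coordinates centered at $R_j$. A right path which starts in the cluster of $R_j$ cannot leave it, so it ends within $\delta$ of $R_j$. Thus all points of our paths in this cluster satisfy
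\begin{equation}\label{eq:nearR}
  x\le2\delta,\qquad-x^2-C\delta\le s\le\delta .
\end{equation}
In particular, $\sigma=O(v^2+\delta)$. The bracket of the step to $\zeta$ then gives $34t_j+6v=O(t_1^2+v^2)$, so that $v=-\frac{17}3t_j+O(t_1^2)$. As $v\le2\delta$, we must have $t_1>0$. With $\tau=(\frac{17}3t_1)^{1/L}$, it follows from \eqref{eq:labels} that
\[
  v=-\tau^L(1+O(\tau^h)).
\]

\emph{Step 3: From $R_j$ to $O_j$.} Follow a left path from $\zeta$. By \eqref{eq:nearR}, it gains a height of at most $2v^2$ within the cluster, so that its steps there have size at most $2|v|$. Either it leaves the cluster from a position in $[-5|v|,0]$, or it visits a position in $[-7|v|,-5|v|]$. In the second case, we continue from that point with a steep path. While the steep path is in the cluster, its positions lie in $[-9|v|,-3|v|]$. It can therefore neither change the level nor end there.

In both cases, we reach a state $z'$ in the cluster of $O_j$ with
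\begin{equation}\label{eq:zprime}
  \br{R_j,z'}=O(\tau^L),
\end{equation}
whose level is $y_j+3+v'$ with $|v'-v|\le\delta$. We can write $v'=v(\tau_j)$, where $\tau_j=\tau(1+O(\tau^h))$.

\emph{Step 4: The test.} By (L2), good paths from $z'$ stay in the cluster of $O_j$, and hence at the same level. The points of $K$ in this cluster have positions within $2\kappa$ of that of $O_j$. Right and left paths show that the position of $z'$ is within $3\kappa$ of it. By \eqref{eq:zprime}, the height of $z'$ is at least $s_j+10-7\kappa$. At nearby levels, the points of $K$ which come from the far branch have heights at most $s_j+10-\frac12(\Lambda')^{-1/3}+C\kappa$, where $C$ does not depend on $\kappa$. For small $\kappa$, they lie below $z'$ by at least $\kappa$, and no path from $z'$ can approach them.

Take a martingale from $z'$ with $\|c(Z_T)\|_2\le2\sqrt\eps$. By \eqref{eq:good}, its trajectory is $\eps^{1/4}$-good with probability at least $1-4\sqrt\eps$. It then ends within $C\eps^{1/(4L)}$ of $\Phi_{j,\tau_j}(\cV_0)$. By Remark~\ref{rk:transfer} and scaling, the planar deficit of $\Phi_{j,\tau_j}^{-1}(z')$ for the target $\cV_0$, with $2B/\kappa$ in place of $B$, is at most $C\eps^{1/(4L)}$.

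If $n$ is large, Lemma~\ref{le:three} shows that this point is within $\delta$ of some $(\bar x,\bar s)\in\cV$. By \eqref{eq:read} and \eqref{eq:zprime}, we have $\bar x=-H_j(\tau_j)+O(\tau^L)$. This number is small and negative, so $\bar x=-\alpha_{k_j}$ with $k_j$ odd. Since $h-q=3p-1$ and $L-2q\ge3p$, we obtain from \eqref{eq:H} that
\[
  1/\alpha_{k_j}=\tau^{-q}+4G_j(\tau^{-p})+O(\tau^{3p-1}).
\]
Subtract the same relation for $j=1$, and recall that $G_1=0$. By \eqref{eq:gaps}, we have $k_j-k_1=O(\tau^{-d})$ and
\[
  G_j(\tau^{-p})=\frac{k_j-k_1}2+O(\tau^{3p-1}).
\]
The first term on the right is an integer. Thus $\xi=\tau^{-p}$ satisfies $\|G(\xi)\|\le C\xi^{-3+1/p}$ for all $G\in\cG$. For large $\Lambda$, this contradicts Proposition~\ref{pr:dio}(ii).
\end{proof}

\subsection{The Tube}

Fix the parameters as in Proposition~\ref{pr:deficit}; constants may now depend on all of them. It remains to show that the probability of reaching
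\[
  U=\{z\in\bZ:\ y<21,\ s\ge447\}
\]
is controlled by the cost.

\begin{lemma}\label{le:tube}
For every integer $N\ge1$ there is $C$ such that every martingale started at $z_0=(x_0,|x_0|,x_0^2)$ with $t_0:=|x_0|-21<0$ satisfies
\[
  \mathbb P\{Z_T\in U\}\le C|t_0|^{-9nN}\,\E[c(Z_T)^{2N}].
\]
\end{lemma}

\begin{proof}
Let $J=\E[c(Z_T)^{2N}]$, so that $J\ge W(z_0)^{2N}$. If $x_0<0$ or $t_0\le-2/\Lambda$, then (L1) and a left path show that $W(z_0)$ is bounded below by a positive constant. In view of Proposition~\ref{pr:deficit}, we may therefore assume that $x_0=21+t_0$, with $|t_0|$ as small as we like.

Let $\delta=|t_0|^n$, $\lambda=\delta^4$ and $w=4\delta$. Consider a state with $W\le\lambda$, $s\ge442$ and $21+t_0\le y\le21+\rho$. By (L3), its $\delta$-good right and left paths with margin $\delta$ end near the tube. Hence
\begin{equation}\label{eq:strip}
  |x-20|\le2\delta+(|t_0|+\delta)^n\le w .
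\end{equation}
Let $\theta$ be the first time at which $W(Z_i)>\lambda$, with $\theta=\infty$ if there is none, and put $\Delta M_0=0$. By \eqref{eq:W},
\begin{equation}\label{eq:bad}
  \E\big[1+|\Delta M_\theta|;\ \theta\le T\big]\le C\lambda^{-2N}\,\E\big[W(Z_\theta)^{2N};\ \theta\le T\big]\le C\lambda^{-2N}J .
\end{equation}

We now use a deterministic inequality. The function
\[
  u(x,s)=\exp\Big(\frac{s-447}{4w^2}\Big)\Big(2-\frac{(x-20)^2}{w^2}\Big)
\]
satisfies
\begin{equation}\label{eq:super}
  u(x+D,s+D^2)\le u(x,s)+u_x(x,s)D
\end{equation}
whenever $x$ and $x+D$ lie in the strip \eqref{eq:strip}. This follows from $e^{a/4}-1\le a/2$ for $0\le a\le4$. In the strip, $u$ is positive, $u\ge1$ for $s\ge447$, and $|u_x|\le2/w$ for $s\le447$.

Let $\theta_1$ be the first time at which the height is at least $442$. Let $\Omega$ be the event that $\theta_1\le T$, that $\theta_1<\theta$, and that the level at time $\theta_1$ is below $21$. On $\Omega$, the positions up to time $\theta_1$ lie in $[19,21]$, so the height at time $\theta_1$ is at most $446$. By (L3), the states from time $\theta_1$ on satisfy \eqref{eq:strip} as long as $i<\theta$. Let $\theta_2$ be the minimum of $\theta$, $T$ and the first time at which the height is at least $447$. Summing \eqref{eq:super}, we find that on $\Omega$,
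\[
  2e^{-1/(4w^2)}+\sum_{\theta_1<i\le\theta_2}u_x(Z_{i-1})\Delta M_i\ \ge\ 1_{\{\theta=\infty,\ Z_T\in U\}}-\frac2w|\Delta M_\theta|\,1_{\{\theta\le T\}} .
\]
The event $\{\theta=\infty,\ Z_T\in U\}$ is contained in $\Omega$. Taking expectations on $\Omega$ and using \eqref{eq:bad}, we obtain
\[
  \mathbb P\{Z_T\in U\}\le2\exp\big(-|t_0|^{-2n}/64\big)+C\delta^{-9N}J .
\]
By Proposition~\ref{pr:deficit}, $J\ge\exp(-2N|t_0|^{-n})$, and this exceeds the first term for small $|t_0|$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{pr:reduction}(ii)]
We use the H\"ormander--\L ojasiewicz inequality \cite{Ho}: if a real polynomial $P$ has a nonempty zero set $X$, then $\dist(z,X)^\alpha\le C(1+|z|^2)^\beta|P(z)|$ for some $\alpha,\beta,C>0$ and all $z$. The zeros of $p_1p_2$ lie in $K$, and $c(z)\le(2+|z|)(1\wedge\dist(z,K))$. Hence there is an integer $N$ such that $c^{2N}\le Cg$ for all large $r$. Fix $l$ with $2l\ge9nN$, and then such an $r$ with $r\ge l$.

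We have $p_2\ge(y-21)^2$ for $y\ge21$, and $p_2>1/2$ for $s<447$. Moreover, $p_1$ is bounded on the compact set $\{p_2\le1/2\}$. By \eqref{eq:fg}, it follows that
\[
  f\le Cg+C|y-21|^{2l}1_U\quad\text{on }\bZ .
\]
Consider a martingale started at $(x_0,|x_0|,x_0^2)$, and let $t_0=|x_0|-21$. The level never decreases. If $t_0\ge0$, the martingale therefore cannot reach $U$. If $t_0<0$, then $|M_T^*-21|\le|t_0|\le21$ on $\{Z_T\in U\}$, and Lemma~\ref{le:tube} gives
\[
  \E\big[|M_T^*-21|^{2l};\ Z_T\in U\big]\le C\,\E[c(Z_T)^{2N}]\le C\,\E[g(Z_T)].
\]
In both cases $\E[f(Z_T)]\le C\,\E[g(Z_T)]$, with $C$ independent of the martingale.
\end{proof}

\end{document}
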